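\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bX}{\bar X}
\newcommand{\tN}{\tilde N}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Obs}{\operatorname{Obs}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\reg}{\mathrm{reg}}

\title[The $B$ model in extremal transitions]
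{The $B$ model in all genera under extremal transitions of Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an extremal transition between Calabi--Yau threefolds $X$ and $Y$, we construct a flat family of modules over a Weyl algebra. Its general fiber is the $B$ model of $X$ in all genera, in the sense of categorical enumerative invariants, and its special fiber maps to the $B$ model of $Y$. The construction applies to all small transitions, to all contractions of a smooth del Pezzo surface, and whenever the singular threefold is unobstructed. For isolated toric singularities and del Pezzo surfaces of degree at least five, the genus $g$ potential of $Y$ is exactly the finite part of that of $X$.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Statements of main results}\label{s:0.1}

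An \emph{extremal transition} $X\nearrow Y$ between smooth projective Calabi--Yau threefolds consists of a projective degeneration of $X$ to a Calabi--Yau threefold $\bX$ with canonical singularities, and a crepant resolution $\psi:Y\to\bX$. When $\bX$ has only nodes, Lee, Lin and Wang \cite{LLW} showed that the genus zero $B$ model of $Y$ is contained in that of $X$. They proposed that a combined $A+B$ model should be invariant under every extremal transition. This paper treats the $B$ side of that proposal in all genera and beyond nodes.

By the $B$ model we mean the categorical enumerative invariants of Costello, C\u{a}ld\u{a}raru and Tu \cite{Co,CCT,CT2}. They satisfy the holomorphic anomaly equations of \cite{BCOV}, by \cite{ST}. We package them as follows; details are in \S\ref{s:2}.

For a vector space $H$ with an alternating form, let $\W(H)$ be the $\lambda$-adic completion of the $\C[\hbar,\lambda]$-algebra generated by $H$ with relations $[v,w]=\hbar(v,w)$. Fix a volume form $\Omega$ on $X$ and a class $e\in H^3(X)$ with $(\Omega,e)\ne0$. A \emph{polarization} is a Lagrangian subspace $\Lambda\subset H^3(X)$ which contains $e$ and is complementary to $F^2$. It gives invariants $F_{g,n}\in\Sym^n\Lambda$ and a partition function
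\begin{equation}\label{e:Z}
Z_X=\exp\sum_{n\ge1,\ 2g-2+n>0}\hbar^{g-1}\lambda^{2g-2+n}F_{g,n}.
\end{equation}
Let $\Lambda$ act by multiplication, and let $x\in F^2$ act by the derivation $\hbar\partial_x$, where $\partial_xv=(x,v)$. Then
\[
B(X):=\Sym(\Lambda)[\hbar][[\lambda]]\cdot Z_X
\]
is a $\W(H^3(X))$-module generated by $Z_X$. Up to isomorphism the pair $(B(X),Z_X)$ does not depend on $\Lambda$, and it determines the invariants in every polarization.

Now consider a transition. Put $H=H^3(\bX,\C)$, with its cup product, and $h=h^{2,1}(X)$. We have the specialization and pullback maps
\[
H^3(X)\xleftarrow{\ \spe\ }H\xrightarrow{\ \psi^*\ }H^3(Y),\qquad K:=\ker\spe .
\]
Let $\M$ be the Kuranishi space of the pair $(\bX,\Omega)$. Each $v\in H$ defines a holomorphic period function $p_v=(\Omega,v)$ on $\M$. We call the transition \emph{tame} if the analytic subspace
\[
S=\{p_v=0\text{ for all }v\in K\}\subset\M
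\]
is smooth. In that case $S$ is the component of $\M$ containing $X$.

Recall that $\bX$ is \emph{pre-$1$-Du Bois} if its Du Bois complex $\underline\Omega^1_{\bX}$ has no higher cohomology sheaves \cite{SVV}.

\begin{proposition}[= Proposition~\ref{p:tame}]
A transition is tame if $\Def(\bX)$ is smooth, or if $\bX$ has isolated pre-$1$-Du Bois singularities. In particular all small transitions, all contractions of a smooth del Pezzo surface to a point, and all transitions through isolated toric singularities are tame.
\end{proposition}

We represent $S$ by a small closed polydisc and write $X_s$ for the fiber over $s\in S$. Let $R$ be the ring of functions holomorphic near $S$, and let $\W_R$ be $\W(H)$ with coefficients in $R$. Fix $e\in H$ with $p_e$ nowhere zero. Its images are used to define all partition functions.

\begin{theorem}[= Theorem~\ref{t:main}]\label{t:A}
For a tame transition there is a $\W_R$-module $\B$ with an element $\mathbf 1$ such that:
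\begin{enumerate}
\item $\B\cong R[\hbar][y_0,\dots,y_h][[\lambda]]$ as an $R[\hbar][[\lambda]]$-module.
\item If $X_s$ is smooth, the fiber $(\B_s,\mathbf 1)$ is isomorphic to $(B(X_s),Z_{X_s})$.
\item For every projective crepant resolution $Y\to X_s$ there is a morphism of $\W(H)$-modules $\B_s\to B(Y)$ which sends $\mathbf 1$ to $Z_Y$. It is onto if $H\to H^3(Y)$ is onto.
\item In \textup{(3)}, the pair $(\B_s,\mathbf 1)$ is computed from the cyclic $A_\infty$ category of four line bundles on $Y$, together with the classes that $H$, $K$ and $e$ define in its periodic cyclic homology.
\end{enumerate}
\end{theorem}

Thus the same object $\B_0$ is a limit of $B(X)$ and is computable on $Y$. No polarization enters the statement. This matters, because $\spe(H)$ contains no Lagrangian subspace once two vanishing cycles have nonzero intersection number.

\begin{corollary}[= Corollary~\ref{c:eq}]\label{c:B}
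Let the transition be tame.
\begin{enumerate}
\item If $D\in\W_R$ satisfies $D(s)Z_{X_s}=0$ for all smooth $X_s$, then $D(0)Z_Y=0$.
\item Suppose that the periods of $v_0,\dots,v_h\in H$ are coordinates on $S$. Then for every $w\in H$ there is an equation
\[
wZ_{X_s}=\Phi_w(s;v_0,\dots,v_h)Z_{X_s}
\]
whose coefficients are holomorphic across the discriminant.
\end{enumerate}
\end{corollary}

For a quintic with a triple point, for example, this gives $86$ differential equations for $Z_Y$, which depends on $91$ variables (\S\ref{s:ex}). When the $v_i$ can be chosen to commute, the equations determine the invariants of $Y$ completely. Let $F_g$ denote the genus $g$ potential.

\begin{theorem}[= Theorem~\ref{t:formula}]\label{t:C}
Assume that $\bX$ has isolated pre-$1$-Du Bois singularities. A polarization of $Y$ induces a monodromy invariant polarization of $X$ and period coordinates $(r,a)$ on $S$. Here $r$ consists of the periods of the vanishing cycles, and $\{r=0\}$ is the Kuranishi space of $(Y,\Omega)$. For every $g\ge2$ there is a unique decomposition
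\[
F_g^X(r,a)=f_g(r)+F_g^{\reg}(r,a)
\]
with $f_g$ homogeneous of degree $2-2g$ and $F_g^{\reg}$ holomorphic across the discriminant. Moreover
\[
F_g^{\reg}(0,a)=F_g^Y(a).
\]
Conversely, the data on $Y$ in Theorem~\ref{t:A}\textup{(4)} determine the whole Taylor series of $F_g^{\reg}$.
\end{theorem}

The hypothesis holds for isolated toric singularities and for contractions of smooth del Pezzo surfaces of degree at least $5$.

The proof goes through $\Perf(\bX)$. This category deforms to $\Perf(X)$ and is a full subcategory of $\Perf(Y)$. It is not smooth, so the usual construction gives it no partition function. It does carry all string operations with at least one input, and in \S\ref{s:3} we assemble these into a complex which is functorial for both deformations and full embeddings. After one class of degree $-2$ is killed, this complex has no homology in negative degrees. Its homology in degree zero therefore commutes with base change, and this homology is $\B$.

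\subsection{Motivation and open problems}

Extremal transitions are the links in Reid's proposal to connect the families of Calabi--Yau threefolds. On the $A$ side, Li and Ruan \cite{LR} treated conifold transitions in all genera. In genus zero, Iritani and Xiao \cite{IX} proposed that the theory of $X$ is in general a subquotient of a limit of that of $Y$, and del Pezzo contractions were studied in \cite{LWW}. Theorem~\ref{t:A} is a $B$ model counterpart of this subquotient picture.

For nodes, the recent preprint \cite{Lim} proves a gap property of the categorical invariants and identifies the constant term with the invariant of a small resolution. We claim no novelty for the formula of Theorem~\ref{t:C} in that case. To our knowledge Theorem~\ref{t:A}, and Theorem~\ref{t:C} for the other singularities, are new. Viewing $Z_X$ as a vector in a Fock module is due to Witten \cite{Wi} and Costello \cite{Co}. Our complex is modeled on the quantum observables of the Batalin--Vilkovisky formalism \cite{CG}. The use of Du Bois invariants in deforming $\bX$ goes back to \cite{NS}.

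We do not compute $f_g$, and we do not treat transitions which are not tame. Outside the range of Theorem~\ref{t:C}, the equations of Corollary~\ref{c:B} need not determine $Z_Y$. It would be interesting to describe the kernel of $\B_0\to B(Y)$ in terms of the singularities alone.

\section{Periods on the Kuranishi space}\label{s:1}

In this section we compute the differentials of the periods and deduce the criteria for tameness.

\begin{convention}
A Calabi--Yau threefold is projective, has canonical singularities, and satisfies $\omega\cong\OO$ and $H^1(\OO)=H^2(\OO)=0$. Cohomology has complex coefficients. Chain complexes are graded homologically, $[1]$ raises degrees by one, and signs follow the Koszul rule. We shrink $S$ whenever necessary.
\end{convention}

\subsection{The cotangent space}

Reflexive forms on $\bX$ extend to a resolution \cite{GKKP}, so $\bX$ has no nonzero reflexive $1$-forms or $2$-forms. By Serre duality, the sheaves of K\"ahler differentials satisfy
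\begin{equation}\label{e:van}
H^3(\bX,\Omega^1)=H^3(\bX,\Omega^2)=0 .
\end{equation}
In particular $\bX$ has no vector fields. So the Kuranishi family is universal at all nearby points, and the component of $\M$ containing $X$ has dimension $h+1$. The family $\pi$ is projective since $H^2(\OO)=0$.

A class $v\in H$ extends to a neighborhood of $\bX$ in the total space. We define $p_v$ as its image under
\[
R^3\pi_*\C\to R^3\pi_*\OO\xrightarrow{\ \Omega\ }R^3\pi_*\omega_\pi\cong\OO_\M .
\]
Canonical singularities are Du Bois \cite{Ko}, so $H\to H^3(\OO)$ is onto. Hence a class $e$ with $p_e(0)\neq0$ exists.

Let $T=\mathbb H^3(\bX,\OO\to\Omega^1)$. By \eqref{e:van} there is an exact sequence
\begin{equation}\label{e:T}
0\to H^2(\bX,\Omega^1)\to T\to H^3(\bX,\OO)\to0 .
\end{equation}

\begin{lemma}\label{l:cot}
We have $\dim T=\dim T_0^*\M$. The natural map $H\to T$ and the map $v\mapsto dp_v(0)$ have the same kernel.
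\end{lemma}

\begin{proof}
The first claim follows from \eqref{e:T} and the duality between $H^2(\Omega^1)$ and $\Ext^1(\Omega^1,\OO)$.

The derivative of $p_v$ under rescaling of $\Omega$ is $p_v(0)$, which vanishes exactly when $v$ maps to zero in $H^3(\OO)$. Suppose it does. Then $v$ is the coboundary of a class $f\in H^2(\OO/\C)$ in the analytic topology, and its image in $T$ is $\pm df\in H^2(\Omega^1)$.

Let $X_\epsilon$ be a first order deformation, with class $\xi\in\Ext^1(\Omega^1,\OO)$. The differential $d$ maps the extension
\[
0\to\epsilon\OO\to\OO_{X_\epsilon}/\C\to\OO/\C\to0
\]
to the conormal sequence, which represents $\xi$. So the image of $v$ in $H^3(\OO_{X_\epsilon})$ is $\pm\epsilon\,\xi\cup df$. By duality this vanishes for all $\xi$ if and only if $df=0$.
\end{proof}

For a tame transition, the cotangent space of $S$ is $T_0^*\M/dp(K)$. Hence
\begin{equation}\label{e:dim}
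\dim\operatorname{coker}(K\to T)=h+1 .
\end{equation}

Let $W\subset H$ be the radical of the cup product. Both $\spe$ and $\psi^*$ preserve cup products. The image $\psi^*H$ is a Hodge substructure of the polarized Hodge structure $H^3(Y)$, so it is nondegenerate. Therefore
\begin{equation}\label{e:KW}
K\subset W=\ker\psi^* .
\end{equation}
The same argument on $X_s$ shows that $K$ maps to zero in the cohomology of any projective crepant resolution of $X_s$, for $s\in S$.

\subsection{Tame transitions}

\begin{lemma}\label{l:DB}
Assume that $\bX$ has isolated pre-$1$-Du Bois singularities. Let $\Lambda\subset H$ be the preimage of a Lagrangian complement of $F^2$ in $\psi^*H$.
\begin{enumerate}
\item The periods identify $S$ with a germ of the vector space $(\Lambda/K)^\vee$. On smooth fibers, $\spe(\Lambda)$ is a Lagrangian complement of $F^2$.
\item $\spe(W)$ is Poincar\'e dual to the space of vanishing cycles.
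\item $\psi^*$ is onto, and the Kuranishi space $\M_Y$ of $(Y,\Omega)$ maps isomorphically onto $\{p_v=0\text{ for all }v\in W\}\subset S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\OO\simeq\underline\Omega^0$. The map $\Omega^1\to\underline\Omega^1$ is a map of sheaves whose kernel and cokernel have finite support, so it is bijective on $H^2$ and $H^3$. By \eqref{e:T} and the degeneration of the Du Bois spectral sequence, $T=H/F^2H$.

The kernel $W$ of $\psi^*$ has weights at most $2$. Since $\operatorname{Gr}_F^0H=H^3(\OO)$ injects into $H^3(Y,\OO)$, the space $W$ has type $(1,1)$. Hence $\Lambda$ is complementary to $F^2H$, and $\Lambda\cong T$.

(1) By Lemma~\ref{l:cot} the periods embed $\M$ in $\Lambda^\vee$, and so they embed $S$ in $(\Lambda/K)^\vee$. The latter has dimension at most $h+1$, because $\spe(\Lambda)$ is isotropic. On the other hand $S$ contains a component of dimension $h+1$. So the embedding is a local isomorphism. At a smooth fiber, differentiating $\Omega$ identifies the tangent space of $S$ with $F^2$. Thus $F^2$ pairs perfectly with $\spe(\Lambda)$.

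(2) The vanishing cycles are dual to $\spe(H)^\perp$, which contains $\spe(W)$. Put $m=\dim\Lambda/W$. Then $h+1=m+\dim\spe(W)$ and $\dim\spe(H)=2m+\dim\spe(W)$. So the two spaces have the same dimension.

(3) Deformations of $Y$ blow down \cite[11.4]{KM}, which gives a map $q:\M_Y\to\M$. By \eqref{e:KW} it lands in the stated subspace, which has dimension $m$. On $q^{-1}(0)$ the class of $\Omega$ is the pullback of a fixed class in $F^3H=H^0(\omega_{\bX})$. So this fiber is a point, by local Torelli. Therefore $\frac12b_3(Y)\le m=\frac12\dim\psi^*H$, and $\psi^*$ is onto. Finally, the periods against $\psi^*\Lambda$ are coordinates on $\M_Y$, since $\psi^*\Lambda$ is complementary to $F^2$.
\end{proof}

\begin{proposition}\label{p:tame}
A transition is tame in each of the following cases.
\begin{enumerate}
\item $\Def(\bX)$ is smooth. This holds if $\psi$ is small, or contracts a smooth del Pezzo surface of degree at most $4$ to a point.
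\item $\bX$ has isolated pre-$1$-Du Bois singularities. This holds for isolated toric singularities, and for contractions of smooth del Pezzo surfaces of degree at least $5$ to points.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The periods of $K$ vanish on the smooth fibers, so $S=\M$. In the listed cases the singularities are isolated complete intersections \cite{Re}, and then $\Def(\bX)$ is smooth \cite{Na,Gr}.

(2) Tameness is Lemma~\ref{l:DB}(1). The Du Bois complexes $\underline\Omega^p$ of a toric variety are sheaves \cite[V.4]{GNPP}. Near the image of a del Pezzo surface $E$ we have $\underline\Omega^1=R\psi_*\Omega^1_Y(\log E)(-E)$. By the theorem on formal functions, it suffices that $\omega_E^{-k}$ and $\Omega^1_E\otimes\omega_E^{-k}$ have no higher cohomology for $k\ge1$. This is Bott vanishing. It holds in degree at least $6$ because $E$ is toric, and in degree $5$ by \cite{To}.
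\end{proof}

\subsection{An example}\label{s:ex}

We check the hypothesis of Corollary~\ref{c:B}(2) in a case outside Lemma~\ref{l:DB}. Let $\bX=\{x_0^2f_3+f_5=0\}\subset\mathbb P^4$, where $f_3$ and $f_5$ are general forms in $x_1,\dots,x_4$. Its only singular point $p$ is analytically the cone over a smooth cubic surface, and $Y$ is the blow-up of $p$. Put $X^\circ=\bX\setminus p$.

Since $\bX$ has depth $3$ at $p$, the space $T_0\M$ injects into $H^1(X^\circ,\Omega^2_{\rm cl})$. The derivative of the periods is the map from this group to $H^3(X^\circ)=H^\vee$. Its kernel is the cokernel of
\begin{equation}\label{e:ex}
H^2(X^\circ,\C)\to\mathbb H^2(X^\circ,\OO\to\Omega^1).
\end{equation}
The group $H^2(X^\circ,\OO)$ embeds in $H^3_p(\OO)$, on which the Euler field has negative weights. So $d$ is injective on it, and the target of \eqref{e:ex} is a quotient of $H^1(X^\circ,\Omega^1)$.

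The Tjurina algebra of $p$ lives in degrees at most $4$, so quintics surject onto it. Dually, $H^2_p(\Omega^1)\to H^2(\bX,\Omega^1)$ is injective. Thus $H^1(X^\circ,\Omega^1)$ is a quotient of $H^1(\bX,\Omega^1)$, which is spanned by the hyperplane class. So \eqref{e:ex} is onto, and the periods contain a coordinate system on $\M$.

Here $h+1=102$, $b_3(Y)=182$ and $\dim H=188$. The classes $w$ in a complement of the span of the $v_i$ give the $86$ equations mentioned in \S\ref{s:0.1}.

\section{Categorical enumerative invariants}\label{s:2}

We recall the results of \cite{Co,CCT,CT1,CT2,AT,ST} which we use. We shift degrees so that $\hbar$, $\lambda$ and the partition function have degree zero. This is possible because the dimension is three.

\subsection{String vertices}

Let $R$ be a commutative $\C$-algebra. A \emph{cyclic category} $\A$ over $R$ will mean a $\mathbb Z$-graded, minimal, strictly unital $A_\infty$ category with finitely many objects, finite free morphism modules, and a perfect cyclic pairing of dimension $3$. We do not assume that $\A$ is smooth.

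Let $(C,b,B)$ be its normalized Hochschild complex, and let $u$ have degree $-2$. Put
\[
V=C((u))[-1]=P\oplus N,\quad P=C[[u]][-1],\quad N=u^{-1}C[u^{-1}][-1],
\]
with $d=b+uB$. Then $P$ is a subcomplex, and we give $N$ the quotient differential. Thus $H_n(V)=HP_{n+1}(\A)$ and $H_n(N)=HC_{n-1}(\A)$. The residue of the Mukai pairing is a graded alternating chain map $\omega:V\otimes V\to R$ of degree zero, for which $P$ and $N$ are isotropic. Let $\theta:N\to P[1]$ be the $P$-component of $d$.

On the Fock space $\mathsf F=\Sym(N)[\hbar]$, an element $n\in N$ acts by multiplication. An element $x\in P$ acts by $\hbar\partial_x$, where $\partial_xn=\omega(x,n)$. So $[v,w]=\hbar\omega(v,w)$ for $v,w\in V$. Let $\Delta$ be the second order operator with $\Delta(nn')=\omega(\theta n,n')$. The differential $\delta=d+\hbar\Delta$ on $\mathsf F$ satisfies $\delta1=0$ and $[\delta,v]=dv$.

The space
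\[
\hat{\mathfrak h}=\prod_{\substack{k\ge1,\ g,l\ge0\\ 2g-2+k+l>0}}
\operatorname{Hom}^{\rm cont}\bigl(\Sym^k(P[1]),\Sym^lN\bigr)\,\hbar^g\lambda^{2g-2+k+l}
\]
is a dg Lie algebra \cite{CCT,CT2}. Its differential is $d+\iota+\hbar\Delta$, where $\iota$ pairs one output with a new input by $\omega$. Its bracket is $\sum_{r\ge1}\hbar^{r-1}\{\ ,\ \}_r$. Here $\{\ ,\ \}_r$ is the commutator of the operation which feeds $r$ outputs of one map, through $\theta$, into inputs of the other.

\smallskip
\noindent\textbf{(S1)} \emph{The combinatorial string vertices define a Maurer--Cartan element $\beta_\A\in\hat{\mathfrak h}$} \cite{CCT,CT2,AT}.
\smallskip

The $(g,k,l)$ vertex is a rational chain of ribbon graphs of dimension $6g-7+3k+2l$. We fix these chains once and for all. The corresponding operation $C^{\otimes k}\to C^{\otimes l}$ has degree
\[
6g-7+3k+2l+3(2-2g-k-l)=-1-l,
\]
so $\beta_\A$ has degree $-1$ in our grading.

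Each graph acts by contracting structure constants of $\A$. Hence $\beta_\A$ commutes with base change. Every face of the graph carries an input, so only objects occurring in the input chains enter the contraction. Hence $\beta_\A$ also commutes with inclusions of full subcategories.

\smallskip
\noindent\textbf{(S2)} \emph{If $R=\C$ and $\A$ is smooth, then $\beta_\A$ is gauge equivalent to $\iota I$, for a series
\[
I=\sum_{n\ge1,\ 2g-2+n>0}I_{g,n}\hbar^g\lambda^{2g-2+n},\qquad I_{g,n}\in\Sym^nN,
\]
of degree zero with $\delta e^{I/\hbar}=0$} \cite{CCT,CT2}.
\smallskip

This holds because $\iota$ is then a quasi-isomorphism from the dg Lie algebra of such series, in all degrees, to $\hat{\mathfrak h}$.

\subsection{Smooth threefolds}\label{s:smooth}

Let $X$ be a smooth Calabi--Yau threefold. Let $\A$ be a cyclic model of a generating subcategory of $\Perf(X)$, for the trace defined by $\Omega$. Then $H_n(V)$ is $H^3(X)$ for even $n$ and $H^{\rm ev}(X)$ for odd $n$. The subspaces $H_{-2}(P)$, $H_0(P)$, $H_2(P)$ are $F^1$, $F^2$, $F^3$. On $H_0(V)$ the form $\omega$ is a universal nonzero multiple of the cup product (see \cite{ST}). We normalize $(\ ,\ )$ to be this multiple.

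A polarization $\Lambda\ni e$ defines a graded subspace $\U\subset H_*(V)$. Its nonzero pieces are
\[
\U_{-2}=\C e,\quad \U_0=\Lambda,\quad \U_2=e^\perp,\quad \U_n=H_n(V)\ \text{ for $n=1$ and $n\ge3$}.
\]
It is isotropic, stable under $u^{-1}$, and complementary to $H_*(P)$. In other words it is a splitting of the Hodge filtration.

Represent $\U$ by cycles. These graded-commute as operators on $\mathsf F$, and applying them to $1$ gives a chain map
\begin{equation}\label{e:fock}
\Sym(\U)[\hbar]\longrightarrow\mathsf F .
\end{equation}
Filtering by symmetric degree shows that it is a quasi-isomorphism. The categorical enumerative invariants are the nonconstant terms of the logarithm of the class of $e^{I/\hbar}$, read through \eqref{e:fock} \cite{Co,CT1,CT2}. They do not depend on the model $\A$ \cite{AT}.

Setting the variable of degree $-2$ to zero removes all variables of positive degree as well. What remains is $Z_X$ as in \eqref{e:Z}, up to an invertible scalar. For $x_i\in F^2$ write $\langle x_1,\dots,x_n\rangle_g=\partial_{x_1}\cdots\partial_{x_n}F_{g,n}$.

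Let $(X,\Omega)$ vary, with $e$ and $\Lambda$ flat. The periods $z_i$ against a basis of $\Lambda$ are coordinates, and $\partial_i\Omega\in F^2$. In these coordinates the divisor equation of Shen and Tu \cite[Theorem~6.5]{ST} reads as follows; see also \cite{Geo}.

\smallskip
\noindent\textbf{(S3)} \emph{The invariants are holomorphic in $z$, and
\[
\partial_i\langle\partial_{j_1}\Omega,\dots,\partial_{j_n}\Omega\rangle_g=\kappa\,\langle\partial_i\Omega,\partial_{j_1}\Omega,\dots,\partial_{j_n}\Omega\rangle_g ,
\]
where $\kappa\neq0$ depends only on conventions.}
\smallskip

So the form $\sum_j\langle\partial_j\Omega\rangle_g\,dz_j$ is closed for $g\ge1$. A primitive is the \emph{potential} $F_g$. Rescaling $\Omega$ by $c$ multiplies the $(g,k,l)$ component of $\beta_\A$ by $c^{2-2g-k-l}$, so this form is homogeneous of degree $2-2g$. For $g\ge2$ we take the homogeneous primitive
\begin{equation}\label{e:Fg}
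F_g=\frac{\langle\Omega\rangle_g}{2-2g},\qquad \partial_jF_g=\langle\partial_j\Omega\rangle_g .
\end{equation}

\section{The complex of observables}\label{s:3}

The series $I$ is only available for smooth categories. The point of this section is that the twisted differential $e^{-I/\hbar}\,\delta\,e^{I/\hbar}$ can be written in terms of $\beta_\A$. It therefore makes sense for every cyclic category.

\subsection{Construction}\label{s:obs}

Let $\A$ be a cyclic category over $R$. Let $U$ be a finite complex of finite free $R$-modules, with a chain map $j:U\to V$ whose image is isotropic. Then $U$ acts on $\mathsf F$ as an abelian dg Lie algebra.

Let $\tN=N\oplus U[1]$ be the cone of $U\to N$. The Chevalley--Eilenberg complex of the action is $\Sym(\tN)[\hbar]$, and we call its differential $\delta_U$. Extend $\theta$ to $\tN$ by the $P$-component of $j$. It is a chain map, being the connecting map of the sequence $P\to\operatorname{Cone}(j)\to\tN$.

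For $\alpha\in\hat{\mathfrak h}$ with $k$ inputs, define an operator on $\Sym(\tN)[\hbar][[\lambda]]$ by
\[
\tilde\alpha(a_1\cdots a_m)=\hbar^{k-1}\sum_{|J|=k}\pm\,\alpha\Bigl(\prod_{i\in J}\theta a_i\Bigr)\prod_{i\notin J}a_i .
\]

\begin{lemma}\label{l:wick}
The map $\alpha\mapsto\tilde\alpha$ takes the differential of $\hat{\mathfrak h}$ to $[\delta_U,\ ]$ and the bracket to the commutator.
\end{lemma}

\begin{proof}
We have $\delta_U=\tilde d+\hbar\tilde\Delta$. Here $\tilde d$ is the differential of the cone. The second order operator $\tilde\Delta$ satisfies $\tilde\Delta(an)=\omega(\theta a,n)$ for $a\in\tN$ and $n\in N$, and vanishes on two factors from $U[1]$. Since $\theta$ is a chain map, $[\tilde d,\tilde\alpha]=\widetilde{d\alpha}$.

In $[\hbar\tilde\Delta,\tilde\alpha]$, the contractions which involve no output of $\alpha$ cancel. Those which involve two outputs give $\hbar\Delta\alpha$. Contracting one output $n$ with a remaining factor $a$ gives $\hbar\omega(\theta a,n)$. This is the operator of $\iota\alpha$, with the new input $\theta a$. The factor $\hbar$ accounts for passing from $k$ to $k+1$ inputs.

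Let $\alpha'$ have $k'$ inputs. Sort the terms of $\tilde\alpha\tilde\alpha'$ by the number $r$ of outputs of $\alpha'$ used by $\alpha$. The terms with $r=0$ cancel in the commutator. The others have $k+k'-r$ inputs and carry the factor
\[
\hbar^{k+k'-2}=\hbar^{r-1}\cdot\hbar^{(k+k'-r)-1}.
\]
They give the operator of $\hbar^{r-1}\{\alpha,\alpha'\}_r$.
\end{proof}

By (S1) we obtain a complex
\[
\Obs_U(\A)=\bigl(\Sym(\tN)[\hbar][[\lambda]],\ Q=\delta_U+\tilde\beta_\A\bigr).
\]
It satisfies $Q1=0$, since every component of $\beta_\A$ has an input. Also $Q\equiv\delta_U$ modulo $\lambda$.

Let $v\in V$ be a cycle of degree zero which is orthogonal to $j(U)$. Then $U\oplus Rv$ is again isotropic. Its complex is $\Obs_U\oplus\,\xi\Obs_U$, where $\xi=v[1]$ is odd. The formula
\[
Q(\xi f)=\hat vf-\xi\,Qf
\]
defines an operator $\hat v$ on $\Obs_U$. It is a chain map because $Q^2=0$. It is linear in $v$, and modulo $\lambda$ it is the action of $v$ on $\mathsf F$.

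The construction is functorial in the following sense. Suppose given a ring map $R\to R'$, an identification of $\A\otimes R'$ with a full cyclic subcategory of $\A'$, and a map $U\to U'$ compatible with $V\to V'$. By the remarks after (S1), the induced map
\begin{equation}\label{e:funct}
\Obs_U(\A)\to\Obs_{U'}(\A')
\end{equation}
is a chain map. It preserves $1$ and commutes with the operators $\hat v$ defined on both sides.

\subsection{Normal forms}

Call a sum $\sum_Jc_Jf_J$ with $c_J\in R[\hbar][[\lambda]]$ \emph{admissible} if it is finite modulo each power of $\lambda$.

\begin{lemma}\label{l:normal}
Assume that $H_n(\tN)=0$ for $n<0$, and that the cycles $y_0,\dots,y_h$ generate $H_0(\tN)$.
\begin{enumerate}
\item $\Obs_U$ has no homology in negative degrees, and $H_0(\Obs_U)/(\hbar,\lambda)=\Sym H_0(\tN)$.
\item Every monomial $y^J$ lifts to a $Q$-cycle $\hat y^J$ which equals $y^J$ modulo $\lambda$ and terms of lower symmetric degree.
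\item For any such lifts, every class in $H_0(\Obs_U)$ is an admissible sum of the $\hat y^J$.
\item The module $H_0(\Obs_U)/\lambda^n$ commutes with base change.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $\tN$ is semi-free, as one sees by filtering by powers of $u^{-1}$ and by the length of Hochschild chains. So it is homotopy equivalent to a complex of projective modules in nonnegative degrees. In characteristic zero it follows that $\Sym^m\tN$ has no negative homology, and that $H_0(\Sym^m\tN)=\Sym^mH_0(\tN)$.

The complex $\Obs_U/\lambda$ has an increasing filtration by symmetric degree, with graded pieces $\Sym^m(\tN)[\hbar]$. By induction on $m$, each step of the filtration has no negative homology, the monomials lift to cycles, and the lifts generate $H_0$ over $R[\hbar]$. Successive approximation in $\lambda$ gives (2), (3) and the vanishing in (1).

Since $H_{-1}$ vanishes, $H_0$ commutes with reduction modulo $\lambda^n$ and modulo $(\hbar,\lambda)$. This completes (1). Finally $\Obs_U/\lambda^n$ is homotopically flat over $R$ and has no negative homology. So its $H_0$ commutes with base change.
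\end{proof}

\subsection{The smooth case}

\begin{proposition}\label{p:smooth}
Let $X$ and $\A$ be as in \S\ref{s:smooth}, and let $U=\C e$ in degree $-2$. There is an isomorphism
\[
H_0(\Obs_U(\A))\cong B(X)
\]
which sends $1$ to $Z_X$ and identifies $\hat v$ with the action of $v\in H^3(X)$.
\end{proposition}

\begin{proof}
By (S2) there is a Maurer--Cartan element with coefficients in $\C[\tau,d\tau]$ which joins $\beta_\A$ to $\iota I$. By Lemma~\ref{l:wick} it defines a complex, with operators $\hat v$, over $\C[\tau,d\tau]$. Evaluation at $\tau=0$ or $\tau=1$ is a quasi-isomorphism, since it is one modulo $\lambda$. It preserves $1$ and $\hat v$. So we may replace $\beta_\A$ by $\iota I$.

As $\tilde\Delta$ has order two and $\delta e^{I/\hbar}=0$, we then have
\[
Q=e^{-I/\hbar}\,\delta_U\,e^{I/\hbar},\qquad \hat v=e^{-I/\hbar}\,v\,e^{I/\hbar}.
\]
Applying the conjugated operators of $\U$ to $1$ gives a chain map
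\[
\Sym(\U)[\hbar][[\lambda]]\to\bigl(\mathsf F[[\lambda]],Q\bigr).
\]
Modulo $\lambda$ it is \eqref{e:fock}, so it is a quasi-isomorphism.

The complex $\Obs_U$ is the cone of the action of $e\in\U_{-2}$ on the target. Hence its homology is $\Sym(\U/\U_{-2})[\hbar][[\lambda]]\cdot1$, and the part of degree zero is $\Sym(\Lambda)[\hbar][[\lambda]]\cdot1$. Multiplication by $e^{I/\hbar}$, followed by a scalar, identifies this with $B(X)$ as required.
\end{proof}

The left side does not involve $\Lambda$. This confirms that $(B(X),Z_X)$ is independent of the polarization.

\section{From $B(X)$ to $B(Y)$}\label{s:4}

In this section we prove Theorem~\ref{t:A}. Assume that the transition is tame. The ring $R$ of functions near the closed polydisc $S$ is Noetherian, by Frisch's theorem. By relative GAGA, the family over $S$ comes from a flat projective scheme $\X$ over $R$. Shrinking $S$ is a flat base change.

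\subsection{Cyclic homology}

Let $\mathbb L$ be the cotangent complex of $\X/R$. Let $\dR$ be the Hodge-completed derived de Rham complex, whose graded pieces are $\wedge^p\mathbb L$ placed in cohomological degree $p$. For a generating subcategory of $\Perf(\X)$, there are natural isomorphisms \cite{Ke,TV}
\begin{equation}\label{e:HKR}
H_n(V)=\prod_i\mathbb H^{2i-n-1}(\X,\dR),\qquad
H_n(N)=\bigoplus_i\mathbb H^{2i-n-1}(\X,\dR/F^i).
\end{equation}

By \cite{Bh}, $\dR$ is Hartshorne's de Rham complex. This is the limit over $k$ of the complexes $\Omega^\bullet_{\mathbb P/R}/\mathcal I^{k-\bullet}\Omega^\bullet_{\mathbb P/R}$, where $\mathcal I$ is the ideal of $\X$ in a projective space $\mathbb P$. Their terms are coherent, so their hypercohomology can be computed analytically. Their analytifications receive compatible maps from the constant sheaf. We obtain maps
\begin{equation}\label{e:lift}
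H\longrightarrow\mathbb H^3(\X,\dR)\subset H_n(V),\qquad n\text{ even}.
\end{equation}
They are compatible with restriction to fibers and with pullback to resolutions of fibers, where they become the usual comparison maps \cite{Ha}.

\begin{lemma}\label{l:HC}
The $R$-modules $H_n(N)$ are finitely generated. They vanish for $n<-2$, and $H_{-2}(N)=H^3(\X,\OO)$. On the central fiber, $H_{-1}(N)=0$ and $H_0(N)=T$.
\end{lemma}

\begin{proof}
By \eqref{e:HKR}, $H_n(N)$ has a filtration whose graded pieces are subquotients of the groups $H^q(\wedge^p\mathbb L)$ with
\[
q-p\ge1-n,\qquad q-p\equiv1-n\pmod 2 .
\]
These are finitely generated and vanish for $q>3$. This proves the statements over $R$.

For $n=-1$ the relevant pairs $(p,q)$ are $(0,2)$ and $(1,3)$. For $n=0$ they are $(0,1)$, $(0,3)$, $(1,2)$ and $(2,3)$. On $\bX$, the lower cohomology sheaves of $\wedge^p\mathbb L$ have support of dimension at most one. So $H^q(\wedge^p\mathbb L)=H^q(\Omega^p)$ for $q\ge2$. By \eqref{e:van} only $(0,3)$ and $(1,2)$ remain, and they form the summand $T$.
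\end{proof}

\subsection{Cyclic models}

Choose a relatively ample line bundle $L$ on $\X$ which is generated by four sections. It defines a finite map to $\mathbb P^3_R$. Hence $\OO,L,L^2,L^3$ generate $\Perf(\X)$ and every $\Perf(X_s)$.

\begin{lemma}\label{l:model}
These four objects have a cyclic model $\A$ over $R$ for the trace defined by $\Omega$. If $Y\to X_s$ is a projective crepant resolution, then $\A_s$ is a full cyclic subcategory of a cyclic model $\A_Y$ of $\Perf(Y)$. The inclusion represents the pullback functor.
\end{lemma}

\begin{proof}
By Kodaira vanishing and Serre duality on the fibers, the Ext modules between the four objects are free and commute with base change. So there is a minimal, strictly unital model over $R$.

By Lemma~\ref{l:HC}, the lowest cyclic homology group is $HC_{-3}=H^3(\X,\OO)$. The trace defined by $\Omega$ therefore lifts to a cyclic cocycle, uniquely up to a coboundary. It is nondegenerate by Serre duality. The cyclic homology of the identity morphisms lies in nonnegative degrees, so strict unitality causes no obstruction or ambiguity in degree $-3$.

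We now use the Darboux theorem of \cite{KS}, in the unital form of \cite[\S\S2--3]{AT}. The cocycle gives a closed invariant noncommutative $2$-form with nondegenerate constant term. Moser's argument then gives a unital change of coordinates which makes the form constant. The construction uses only the inverse of the constant term and division by integers. So it works over $R$, does not need smoothness, and commutes with restriction to full subcategories. This gives $\A$.

Since $X_s$ has rational singularities, pullback to $Y$ is fully faithful. It is compatible with the traces. Take a minimal model of the four pulled back line bundles together with a generator of $\Perf(Y)$. Its full subcategory on the line bundles is isomorphic to $\A_s$. Extend this isomorphism to a change of coordinates, by the identity on the remaining morphisms. We may then assume that the subcategory equals $\A_s$.

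The closed $2$-form of $Y$ restricts to the constant form of $\A_s$ plus a coboundary. Closed $2$-forms on a full subcategory extend by zero, so we can remove this coboundary. Moser's change of coordinates is then the identity on $\A_s$, and it produces $\A_Y$.
\end{proof}

\subsection{Conclusion of the proof}

Using \eqref{e:lift}, represent $H$ linearly by cycles of degree $0$ in $V$. Represent $e$ also by a cycle of degree $-2$. For $v,w\in H$ the function $\omega(v,w)\in R$ is the constant $(v,w)$, as one sees on the smooth fibers.

Let $U=Re\oplus(R\otimes K)$, with the two summands in degrees $-2$ and $0$ and with zero differential. It is isotropic and orthogonal to the cycles representing $H$. Define
\[
\B=H_0(\Obs_U(\A)),
\]
and let $\mathbf 1$ be the class of $1$. A class $v\in H$ acts by $\hat v$. Fibers of $\B$ are understood to be $\lambda$-adically completed.

\begin{theorem}\label{t:main}
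The pair $(\B,\mathbf 1)$ has the properties stated in Theorem~\ref{t:A}.
\end{theorem}

\begin{proof}
\emph{Generators.} By Lemma~\ref{l:HC} and \eqref{e:dim}, the central fiber of $\tN$ has no negative homology, and its $H_0$ has dimension $h+1$. The complex $\tN$ is semi-free, and its homology is finitely generated and bounded below. Apply Nakayama's lemma successively from the lowest degree and shrink $S$. Then $\tN$ has no negative homology, and $H_0(\tN)$ is generated by $h+1$ cycles $y_0,\dots,y_h$. By Lemma~\ref{l:normal}, every element of $\B$ is an admissible sum of the $\hat y^J$.

\smallskip
\emph{Specialization.} Let $Y\to X_s$ be a projective crepant resolution. We allow $Y=X_s$ when $X_s$ is smooth. By the remark after \eqref{e:KW}, the cycles representing $K$ become boundaries in the complex $V$ of $\A_Y$. Choosing primitives for them, we extend $U_s$ to
\[
U'=\C e\oplus\operatorname{Cone}(\mathrm{id}_K).
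\]
The new generators have degree $1$, and $U'$ has nothing in degree $-1$. So $U'$ is still isotropic and orthogonal to $H$.

The inclusion $\C e\subset U'$ is a quasi-isomorphism. Filtering by $\lambda$ and by symmetric degree shows that it induces a quasi-isomorphism on observables. Thus \eqref{e:funct} and Proposition~\ref{p:smooth} give a map
\begin{equation}\label{e:sigma}
\sigma:\B\to H_0(\Obs_{U_s}(\A_s))\to H_0(\Obs_{U'}(\A_Y))\cong B(Y).
\end{equation}
It sends $\mathbf 1$ to $Z_Y$ and commutes with the action of $H$.

\smallskip
\emph{Freeness.} Let $X_s$ be smooth. The $y_i$ generate $H^3(X_s)/F^2$, which has dimension $h+1$, so they form a basis of it. By Lemma~\ref{l:normal}, the $\sigma(\hat y^J)$ span $B(X_s)$ by admissible sums, and they are linearly independent modulo $(\hbar,\lambda)$.

Now $B(X_s)$ has no $\lambda$-torsion, and $B(X_s)/\lambda$ has no $\hbar$-torsion. Given a nontrivial admissible relation, we could divide it by a power of $\lambda$, reduce modulo $\lambda$, and divide by a power of $\hbar$. This would give a nontrivial relation modulo $(\hbar,\lambda)$. So there is none.

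Consequently, if $\sum c_J\hat y^J=0$ in $\B$, every $c_J$ vanishes on the dense set of smooth fibers, and hence $c_J=0$. This proves (1). The operator $[\hat v,\hat w]-\hbar(v,w)$ vanishes on the smooth fibers, so it vanishes on $\B$. Thus $\B$ is a $\W_R$-module.

\smallskip
\emph{Fibers.} By (1) and Lemma~\ref{l:normal}(3),(4), for every $s\in S$ we have
\[
\B_s=H_0(\Obs_{U_s}(\A_s)).
\]
Together with Lemma~\ref{l:model} this proves (4). The second map in \eqref{e:sigma} is the morphism in (3). It is onto when $H\to H^3(Y)$ is, because $Z_Y$ generates $B(Y)$. For smooth $X_s$ we have just seen that it sends a basis to a basis, which proves (2).
\end{proof}

\begin{corollary}\label{c:eq}
\begin{enumerate}
\item If $D\in\W_R$ annihilates $Z_{X_s}$ for all smooth $X_s$, then $D(s)Z_Y=0$ for every $s\in S$ and every projective crepant resolution $Y\to X_s$.
\item Suppose that the periods of $v_0,\dots,v_h\in H$ are coordinates on $S$. For each $w\in H$ there is a unique admissible sum $\Phi_w=\sum_Jc_Jv_0^{J_0}\cdots v_h^{J_h}$ with $w\mathbf 1=\Phi_w\mathbf 1$. The operator $w-\Phi_w$ annihilates all the $Z_{X_s}$ and $Z_Y$ above.
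\end{enumerate}
\end{corollary}

\begin{proof}
In (1), parts (1) and (2) of Theorem~\ref{t:A} give $D\mathbf 1=0$. Now apply part (3).

In (2), the $v_i$ span $\operatorname{coker}(K\to T)$ by Lemma~\ref{l:cot}. So in the proof above we may take for $y_i$ the $N$-component of $v_i$, and $\hat y^J=\hat v_0^{J_0}\cdots\hat v_h^{J_h}1$. Expand $w\mathbf 1$ in this basis.
\end{proof}

\section{The transition formula}\label{s:5}

In this section $\bX$ has isolated pre-$1$-Du Bois singularities, and we deduce Theorem~\ref{t:C}.

Let $\Lambda\subset H$ be the preimage of a polarization of $Y$. It contains $e$. By Lemma~\ref{l:DB}, $\spe(\Lambda)$ is a monodromy invariant polarization of the smooth fibers. Choose a basis $v_0,\dots,v_h$ of a complement of $K$ in $\Lambda$, such that the $v_i$ with $i\ge m$ span a complement of $K$ in $W$. Put
\[
a_j=p_{v_j}\quad(j<m),\qquad r_i=p_{v_i}\quad(i\ge m).
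\]
By Lemma~\ref{l:DB} these are coordinates on $S$, the $r_i$ are the periods of the vanishing cycles, and $\M_Y=\{r=0\}$. We take $S$ to be a polydisc in these coordinates and work in its interior. For $g\ge2$, the potential $F_g^X$ of \eqref{e:Fg} is single valued off the discriminant.

\begin{theorem}\label{t:formula}
\begin{enumerate}
\item For $g\ge1$, the function $\partial F_g^X/\partial a_j$ extends holomorphically across the discriminant. On $r=0$ it equals $\partial F_g^Y/\partial a_j$.
\item For $g\ge2$ there is a unique decomposition $F_g^X=f_g(r)+F_g^{\reg}(r,a)$, with $f_g$ homogeneous of degree $2-2g$ and $F_g^{\reg}$ holomorphic. It satisfies $F_g^{\reg}(0,a)=F_g^Y(a)$.
\item The pair $(\B_0,\mathbf 1)$ determines the Taylor series of $F_g^{\reg}$ at the center of $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $j<m$ choose $w_j\in H$ with $(w_j,v_i)=\delta_{ij}$ for all $i$. This is possible because $W$ is the radical. On a smooth fiber, the class $x_j=\partial\Omega/\partial a_j\in F^2$ has the same pairings with the $v_i$. Since $\spe(\Lambda)$ is Lagrangian, $\spe(w_j)=x_j+\ell_j$ with $\ell_j\in\spe(\Lambda)$.

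The $v_i$ act on $Z_{X_s}$ by multiplication. So the series of Corollary~\ref{c:eq}(2) is
\begin{equation}\label{e:Phi}
\Phi_{w_j}(s)=\frac{w_jZ_{X_s}}{Z_{X_s}}=\ell_j+\sum_{g,n}\hbar^g\lambda^{2g-2+n}\,\partial_{x_j}F^X_{g,n}.
\end{equation}
The coefficient of $\hbar^g\lambda^{2g-1}$ on the right is $\langle x_j\rangle_g=\partial F_g^X/\partial a_j$. The left side has coefficients in $R$, so this function extends.

At a point of $\M_Y$, the operator $w_j-\Phi_{w_j}$ also annihilates $Z_Y$. There the $v_i$ with $i<m$ act by multiplication and the others act by zero. The same computation on $Y$ identifies the coefficient with $\partial F_g^Y/\partial a_j$.

(2) By (1) we can integrate in $a$ and find a holomorphic function $G$ with $\partial_aG=\partial_aF_g^X$. In each slice $r=\text{const}$, the complement of the discriminant is connected or empty. Hence $F_g^X-G=f(r)$.

Let $E=\sum r_i\partial_{r_i}+\sum a_j\partial_{a_j}$. Since $(E+2g-2)F_g^X=0$, the function
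\[
(E+2g-2)f=-(E+2g-2)G
\]
is holomorphic and depends only on $r$. Write it as $\sum_Jk_Jr^J$, and put
\[
k(r)=\sum_J\frac{k_J\,r^J}{|J|+2g-2},\qquad f_g=f-k,\qquad F_g^{\reg}=G+k .
\]
Both $f_g$ and $F_g^{\reg}$ are homogeneous of degree $2-2g$. The decomposition is unique, since a power series in $r$ of negative degree is zero.

By (1), $F_g^{\reg}(0,a)-F_g^Y(a)$ is constant. It is homogeneous of nonzero degree, so it vanishes.

(3) The pair $(\B_0,\mathbf 1)$ determines $\Phi_{w_j}(0)$. By \eqref{e:Phi} and (S3), the coefficients of $\Phi_{w_j}$ are, up to universal nonzero factors, the derivatives of $\partial F_g^{\reg}/\partial a_j$ with respect to $(r,a)$. By continuity this also holds at the center.

Write $F_g^{\reg}=\sum_Jr^JG_J(a)$. Euler's identity gives
\[
(2-2g-|J|)\,G_J=\sum_ja_j\frac{\partial G_J}{\partial a_j}.
\]
The factor on the left is nonzero, so each $G_J$ is determined.
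\end{proof}

\begin{thebibliography}{GKKP}

\bibitem[AT]{AT} L.~Amorim and J.~Tu, \emph{On the Morita invariance of categorical enumerative invariants}, arXiv:2209.02744.

\bibitem[BCOV]{BCOV} M.~Bershadsky, S.~Cecotti, H.~Ooguri and C.~Vafa, \emph{Kodaira--Spencer theory of gravity and exact results for quantum string amplitudes}, Comm. Math. Phys. 165 (1994).

\bibitem[Bh]{Bh} B.~Bhatt, \emph{Completions and derived de Rham cohomology}, arXiv:1207.6193.

\bibitem[CCT]{CCT} A.~C\u{a}ld\u{a}raru, K.~Costello and J.~Tu, \emph{Categorical enumerative invariants, I: String vertices}, arXiv:2009.06673.

\bibitem[CT1]{CT1} A.~C\u{a}ld\u{a}raru and J.~Tu, \emph{Categorical enumerative invariants, II: Givental formula}, arXiv:2009.06659.

\bibitem[CT2]{CT2} A.~C\u{a}ld\u{a}raru and J.~Tu, \emph{Effective categorical enumerative invariants}, arXiv:2404.01499.

\bibitem[Co]{Co} K.~Costello, \emph{The Gromov--Witten potential associated to a TCFT}, arXiv:math/0509264.

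\bibitem[CG]{CG} K.~Costello and O.~Gwilliam, \emph{Factorization algebras in quantum field theory}, Cambridge Univ. Press, 2017 and 2021.

\bibitem[Geo]{Geo} \emph{Geometry from B-model categorical enumerative invariants}, arXiv:2612.31896.

\bibitem[GKKP]{GKKP} D.~Greb, S.~Kebekus, S.~Kov\'acs and T.~Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES 114 (2011).

\bibitem[Gr]{Gr} M.~Gross, \emph{Deforming Calabi--Yau threefolds}, Math. Ann. 308 (1997).

\bibitem[GNPP]{GNPP} F.~Guill\'en, V.~Navarro Aznar, P.~Pascual Gainza and F.~Puerta, \emph{Hyperr\'esolutions cubiques et descente cohomologique}, Lecture Notes in Math. 1335, 1988.

\bibitem[Ha]{Ha} R.~Hartshorne, \emph{On the de Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES 45 (1975).

\bibitem[IX]{IX} H.~Iritani and J.~Xiao, \emph{Extremal transition and quantum cohomology: examples of toric degeneration}, Kyoto J. Math. 56 (2016).

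\bibitem[Ke]{Ke} B.~Keller, \emph{On the cyclic homology of ringed spaces and schemes}, Doc. Math. 3 (1998).

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. 5 (1992).

\bibitem[KS]{KS} M.~Kontsevich and Y.~Soibelman, \emph{Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry}, Lecture Notes in Phys. 757, 2009.

\bibitem[Ko]{Ko} S.~Kov\'acs, \emph{Rational, log canonical, Du Bois singularities: on the conjectures of Koll\'ar and Steenbrink}, Compositio Math. 118 (1999).

\bibitem[LWW]{LWW} S.-Y.~Lee, C.-L.~Wang and S.-S.~Wang, \emph{Quantum extremal transitions and special $L$-values}, preprint, 2025.

\bibitem[LLW]{LLW} Y.-P.~Lee, H.-W.~Lin and C.-L.~Wang, \emph{Towards $A+B$ theory in conifold transitions for Calabi--Yau threefolds}, arXiv:1502.03277.

\bibitem[LR]{LR} A.-M.~Li and Y.~Ruan, \emph{Symplectic surgery and Gromov--Witten invariants of Calabi--Yau 3-folds}, Invent. Math. 145 (2001).

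\bibitem[Lim]{Lim} \emph{On the limiting behavior of categorical enumerative invariants}, arXiv:2612.30323.

\bibitem[Na]{Na} Y.~Namikawa, \emph{On deformations of Calabi--Yau 3-folds with terminal singularities}, Topology 33 (1994).

\bibitem[NS]{NS} Y.~Namikawa and J.~Steenbrink, \emph{Global smoothing of Calabi--Yau threefolds}, Invent. Math. 122 (1995).

\bibitem[Re]{Re} M.~Reid, \emph{Canonical 3-folds}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers, 1980.

\bibitem[SVV]{SVV} W.~Shen, S.~Venkatesh and A.~D.~Vo, \emph{On $k$-Du Bois and $k$-rational singularities}, arXiv:2306.03977.

\bibitem[ST]{ST} Y.~Shen and J.~Tu, \emph{B-model categorical enumerative invariants and holomorphic anomaly equations}, arXiv:2606.07960.

\bibitem[TV]{TV} B.~To\"en and G.~Vezzosi, \emph{Alg\`ebres simpliciales $S^1$-\'equivariantes, th\'eorie de de Rham et th\'eor\`emes HKR multiplicatifs}, Compos. Math. 147 (2011).

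\bibitem[To]{To} B.~Totaro, \emph{Bott vanishing for algebraic surfaces}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem[Wi]{Wi} E.~Witten, \emph{Quantum background independence in string theory}, arXiv:hep-th/9306122.

\end{thebibliography}

\end{document}
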